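\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CT}{{\mathrm{CT}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\nr}{{\mathrm{nr}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\slV}{\mathfrak{sl}(V)}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\Z}{{\mathbb Z}}

\newenvironment{ProofOf}[1]{\par\noindent{\em Proof of #1.}}%
                       {\hspace*{\fill}\nobreak$\Box$\par\medskip}

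\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[On the visibility of elements of order $4$]
{On the visibility of elements of order $4$ \\ in Tate--Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We construct infinitely many elliptic curves over $\Q$ whose
  Tate--Shafarevich group has an element of order $4$ that is not
  visible in any abelian surface. We also show that, for an elliptic
  curve over any number field, every element of order $4$ is visible
  in an abelian threefold.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $A/K$ be
an abelian variety containing $E$. An element $\alpha \in \Sha(E/K)$
is {\em visible} in $A$ if its image in $H^1(K,A)$ is zero. The least
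possible dimension of $A$ is the {\em visibility dimension} of
$\alpha$. Visibility in a surface comes from a rational point on a
second elliptic curve $F$ that shares a finite subgroup with $E$. The
main case is that of an {\em $n$-congruence}, meaning a Galois
equivariant isomorphism $F[n] \cong E[n]$. When $n=4$ such an
isomorphism either preserves or inverts the Weil pairing, and is
accordingly called {\em direct} or {\em reverse}.

Visibility was introduced by Mazur \cite{Mazur} and by Cremona and
Mazur \cite{CM}. Restriction of scalars shows that an element of order
$n$ has visibility dimension at most $n$. Mazur proved that elements
of order $3$, like those of order $2$, are always visible in an
abelian surface. Refinements of these results are given in \cite{BCC},
\cite{BDa}, \cite{F2}. Fisher \cite{Finvis} found elements of orders
$6$ and $7$ that are not visible in any abelian surface. His examples
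rely on the scarcity of $n$-congruent curves for $n \ge 6$. For $n=4$
there are always infinitely many congruent curves, and the question
becomes one about rational points on two K3 surfaces, one for direct
and one for reverse congruences. Bruin and Fisher \cite{BF} found
local obstructions on the second surface, and so obtained elements of
order $4$ that are not visible in a {\em principally polarised}
abelian surface. The first surface has points everywhere locally, and
they left open whether it can fail to have a rational point.

In this paper we settle the case $n=4$. We show that the largest
visibility dimension of an element of order $4$ is exactly $3$, and
that this value is attained infinitely often over $\Q$. So $4$ is the
smallest order for which abelian surfaces do not suffice. (In
particular the assertion in the earlier preprint \cite{Sadek}, that
elements of order $4$ are always visible in a surface, is incorrect.)
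The obstruction comes from a class $\eta \in H^1(\Q,E[2])$ that we
attach to a curve whose discriminant is minus a square. Under suitable
local conditions, a $4$-Selmer class that comes from a point on
{\em any} directly $4$-congruent curve must be orthogonal to $\eta$
for the Cassels--Tate pairing on $E$.

We write $G = \Gal(\Qbar/\Q)$. For each place $v$ we choose an
embedding $\Qbar \subset \Qbar_v$, with decomposition group $G_v$. For
$p$ an odd prime, $\phi_p \in G_p$ is a Frobenius element, and
$\tau_p$ is an element of the inertia group that generates its tame
quotient. We identify $\mu_2$ and $\frac12\Z/\Z$ with $\F_2$.

\section{Statement of results}
\label{sec:stat}

Our two main results give matching lower and upper bounds.

\begin{Theorem}
\label{thm:main}
There are elliptic curves $E/\Q$, with infinitely many different
$j$-invariants, for which some element of order $4$ in $\Sha(E/\Q)$ is
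not visible in any abelian surface.
\end{Theorem}

\begin{Theorem}
\label{thm:three}
Let $E$ be an elliptic curve over a number field $K$. Then every
element of $\Sha(E/K)[4]$ is visible in an abelian threefold.
\end{Theorem}

The curves in Theorem~\ref{thm:main} take the form
\begin{equation}
\label{eqn:E}
E : y^2 = f(x), \qquad f \in \Q[x] \text{ monic irreducible}, \qquad
-\operatorname{disc}(f) \in (\Q^\times)^2.
\end{equation}
We put $V = E[2]$ and $L = \Q(\theta)$, where $f(\theta)=0$. The Weil
pairing $e : V \times V \to \F_2$ embeds $V$ in the module of maps
$V \setminus \{0\} \to \F_2$, and this gives the usual identification
\[ H^1(\Q,V) = \ker \big( N_{L/\Q} : L^\times/(L^\times)^2 \to
   \Q^\times/(\Q^\times)^2 \big). \]
Since $N_{L/\Q}(f'(\theta)) = -\operatorname{disc}(f)$, the element
$f'(\theta)$ defines a class $\eta \in H^1(\Q,V)$. For $S$ a finite
set of places, let $W_S \subset H^1(\Q,V)$ be the group of classes
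that are unramified outside $S$ and trivial at every place in $S$.
Replacing $E$ by a quadratic twist does not change $V$, $\eta$ or
$W_S$. We call $S$ {\em admissible} for $E$ if it contains $2$,
$\infty$ and the primes of bad reduction, and $\eta \in W_S$.

\begin{Theorem}
\label{thm:twist}
Let $E$ be as in~\eqref{eqn:E}, and suppose there is an admissible set
$S$ with $\dim_{\F_2} W_S \ge 3$. Then $E$ has infinitely many
quadratic twists $E'$ such that $E'(\Q)$ is finite,
$\Sha(E'/\Q)[2^\infty] \cong (\Z/4\Z)^2$, and some element
$\alpha \in \Sha(E'/\Q)$ of order $4$ is not visible in any abelian
surface.
\end{Theorem}

In Section~\ref{sec:ex} we write down curves with infinitely many
$j$-invariants that satisfy this hypothesis. This proves
Theorem~\ref{thm:main}. The twists themselves are chosen using the
Chebotarev density theorem.

Let $X_E(4)$ be the modular curve whose non-cuspidal points correspond
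to direct $4$-congruences $F[4] \cong E[4]$. For
$\xi \in H^1(\Q,E[4])$, the $4$-coverings of the curves $F$ defined by
$\xi$ are the smooth fibres of a K3 surface
$S^+_{E,\xi}(4) \to X_E(4)$; see \cite{BF}. The question raised there
has the following answer.

\begin{Theorem}
\label{thm:K3}
Let $E'$ and $\alpha$ be as in Theorem~\ref{thm:twist}, and let
$\xi \in H^1(\Q,E'[4])$ map to $\alpha$. Then $S^+_{E',\xi}(4)$ is a
counterexample to the Hasse principle.
\end{Theorem}
\begin{proof}
  The fibre corresponding to $E'$ represents $\alpha$, and so has
  points everywhere locally. No cusp of $X_{E'}(4)$ is rational, since
  $V$ is irreducible. A rational point on the surface would therefore
  give a $4$-congruent curve $F$ such that $\xi$ maps to zero in
  $H^1(\Q,F)$. But then $\alpha$ would be visible in
  $(E' \times F)/E'[4]$.
\end{proof}

\section{Remarks on the Cassels--Tate pairing}
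\label{sec:CT}

Except in the proof of Theorem~\ref{thm:three}, we assume from now on
that $E$ is as in~\eqref{eqn:E}. Then $G$ acts on $V$ through the full
symmetric group $S_3$, and the sign character cuts out $\Q(i)$.
Complex conjugation acts as a transposition, and so $H^1(\R,V) = 0$.

All our $1$-cochains are continuous and vanish at the identity. We use
the conventions
\[ (dz)(g,h) = g z(h) - z(gh) + z(g), \qquad
   (a \cup b)(g,h) = a(g) \cdot g b(h). \]
A cochain is {\em unramified} if it is inflated from the appropriate
unramified quotient of the Galois group. If the module is unramified,
then every $1$-cocycle representing an unramified class is unramified.
We often use the same letter for a class and a cocycle representing
it.

If $M$ is a direct summand of a permutation module over $\F_2$, then
an everywhere locally trivial class in $H^2(\Q,M)$ is trivial, by
Shapiro's lemma and the corresponding fact for Brauer groups. We refer
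to this as the Hasse principle for $M$. It applies in particular to
$V$.

\begin{Lemma}
\label{lem:local}
Let $p$ be an odd prime, and $M$ a finite unramified
$\F_2[G_p]$-module with dual $M^\vee$. Let $z : G_p \to M$ be a
cochain such that $dz$ is unramified.
\begin{enumerate}
\item The cochain $z$ is the sum of an unramified cochain and a
  cocycle. Its restriction to inertia is a homomorphism, and
  $z(\tau_p)$ is fixed by $\phi_p$.
\item If $z$ is a cocycle and $b : G_p \to M^\vee$ is an unramified
  cocycle, then
  $\inv_p(z \cup b) = \langle z(\tau_p), b(\phi_p) \rangle$.
\end{enumerate}
\end{Lemma}
\begin{proof}
  The first statement holds since $H^2(\widehat{\Z},M)=0$. It reduces
  the rest of (i) to the case of a cocycle, where we use the tame
  relation $\phi_p \tau_p \phi_p^{-1} = \tau_p^p$. Part (ii) is the
  standard formula for the local Tate pairing with an unramified
  class.
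\end{proof}

Let $S$ be admissible for $E$, and let $n = 2$ or $4$. Suppose that
$\xi \in H^1(\Q,E[n])$ is unramified outside $S$, and that it
{\em lifts}, in the sense that $\xi = 2\Xi$ for some cocycle $\Xi$
with values in $E[2n]$. For $p \notin S$ we have
$2\Xi(\tau_p) = \xi(\tau_p) = 0$, and so we may define
\begin{equation}
\label{eqn:I}
I_E(\xi) = \sum_{p \notin S} e\big(\Xi(\tau_p),\eta(\phi_p)\big)
\in \F_2.
\end{equation}

We write $\Sel_n(E)$ for the $n$-Selmer group, $\delta_n$ for the
Kummer map, and $\langle~,~\rangle_\CT$ for the Cassels--Tate pairing.
Cassels \cite{Ca} proved that this pairing on $\Sha(E/\Q)$ is
alternating, that its kernel is the maximal divisible subgroup, and
that the kernel of the induced pairing on $\Sel_2(E)$ is the image of
$\Sel_4(E)$. We note that $W_S \subset \Sel_2(E)$.

\begin{Lemma}
\label{lem:I}
The sum~\eqref{eqn:I} depends only on the class $\xi$, and is
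unchanged if $S$ is replaced by a larger admissible set. If
$\xi \in \Sel_n(E)$ then $\xi$ lifts, and
$I_E(\xi) = \langle \xi,\eta \rangle_\CT$.
\end{Lemma}
\begin{proof}
  Since $\Xi(\tau_p)$ is fixed by $\phi_p$, it is orthogonal to
  $(\phi_p-1)V$. So the term at $p$ does not depend on the cocycle
  representing $\eta$, and it vanishes if $\eta$ is trivial at $p$. Up
  to coboundaries, two lifts differ by a cocycle $b$ with values in
  $V$. By Lemma~\ref{lem:local}, and since $\eta$ is trivial on $S$,
  the two sums differ by $\sum_v \inv_v(b \cup \eta) = 0$.

  Now let $\xi \in \Sel_n(E)$, say $\xi = \delta_n(P_v)$ over $\Q_v$.
  The obstruction to lifting $\xi$ lies in $H^2(\Q,V)$ and is
  everywhere locally trivial, so a lift $\Xi$ exists. Over $\Q_v$ the
  class $\Xi - \delta_{2n}(P_v)$ is the image of some
  $b_v \in H^1(\Q_v,V)$. The Weil pairing definition of the
  Cassels--Tate pairing (see \cite{Ca}, \cite[Section 12.2]{PS}) gives
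  $\langle \xi,\eta \rangle_\CT = \sum_v \inv_v(b_v \cup \eta)$. The
  terms with $v \in S$ vanish. For $p \notin S$ the class
  $\delta_{2n}(P_p)$ is unramified, so $b_p(\tau_p) = \Xi(\tau_p)$,
  and we apply Lemma~\ref{lem:local}.
\end{proof}

\section{The modular curves $X_E(4)$ and $X_E(8)$}
\label{sec:mod}

Let $\Omega$ be the set of six cyclic subgroups of order $4$ in
$E[4]$. For $C \in \Omega$ let $T_C$ be the point of order $2$ in $C$.
Let $k$ be the \'etale algebra of $\Omega$, and $R$ the ring of maps
$\Omega \to \F_2$. Then $H^1(\Q,R) = k^\times/(k^\times)^2$, and the
map $C \mapsto T_C$ makes $k$ a quadratic algebra over $L$. We define
maps of Galois modules
\[ \rho : V \to R; \,\, x \mapsto \big(C \mapsto e(x,T_C)\big), \qquad
   \pi : R \to V; \,\, r \mapsto \sum_{C \in \Omega} r(C) T_C. \]
They are adjoint with respect to $e$ and the pairing
$\langle r,r' \rangle = \sum_C r(C)r'(C)$ on $R$.

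\begin{Lemma}
\label{lem:eta}
The cocycle $\rho\eta$ is a coboundary.
\end{Lemma}
\begin{proof}
  On cohomology, $\rho$ is induced by the inclusion $L \subset k$. The
  points $P$ with $2P = (\theta,0)$ have $x$-coordinates
  $\theta \pm \sqrt{f'(\theta)}$. So $f'(\theta)$ is a square in $k$.
\end{proof}

We next compare the $8$-torsion of two directly $4$-congruent curves.
The first part of the lemma is a reformulation of Chen's description
\cite{Chen} of the cover $X_E(8) \to X_E(4)$. As in \cite{Chen}, and
in \cite{F9} for level $9$, the cover is determined by its
ramification at the cusps and its splitting at the point corresponding
to $E$.

\begin{Lemma}
\label{lem:kummer}
Let $F/\Q$ be an elliptic curve, and identify $F[4]$ with $E[4]$ by a
direct $4$-congruence. This extends to an identification of groups
$F[8] = E[8]$ under which the Galois action on $F[8]$ is given by
\begin{equation}
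\label{eqn:act}
g_F(x) = g x + \pi\big( u(g) \, \rho(4gx) \big)
\end{equation}
for some cocycle $u : G \to R$. We may choose $u$ so that, at each odd
prime $p$ of good reduction for $E$, one of the following holds.
\begin{enumerate}
\item $F$ has good reduction, and $u(\tau_p) = 0$.
\item $F$ has multiplicative reduction, $\ord_p j(F) = -4m$ for some
  integer $m$, and $u(\tau_p)$ is $m$ times the indicator function of
  a single element of $\Omega$.
\end{enumerate}
\end{Lemma}
\begin{proof}
  The curve $X_E(4)$ has genus $0$. We choose a coordinate $t$ over
  $\Q$ such that $t = \infty$ corresponds to $E$ with the identity
  congruence. Away from the cusps there is a universal elliptic curve
  ${\mathcal E}$ with ${\mathcal E}[4] = E[4]$. Near a cusp it is,
  geometrically, a Tate curve whose parameter has valuation $4$.
  Taking the subgroup $\mu_4$ of this Tate curve gives a Galois
  equivariant bijection from the cusps to $\Omega$. We write $t_C$ for
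  the cusp corresponding to $C$.

  The automorphisms of $E[8]$ that fix $E[4]$ pointwise and respect
  the Weil pairing are the maps $x \mapsto x + c(4x)$ with
  $c \in \slV$. So the extensions of ${\mathcal E}[4] = E[4]$ to an
  isomorphism ${\mathcal E}[8] \cong E[8]$ respecting the Weil pairing
  form a torsor ${\mathcal T}$ under $\slV$. The three maps
  $N_T : x \mapsto e(x,T)T$, for $0 \ne T \in V$, are a basis for
  $\slV$. Hence $H^1(\Q(t),\slV) = L(t)^\times/(L(t)^\times)^2$, and
  the map
  \[ N : R \to \slV; \qquad N(r)(x) = \pi(r \, \rho(x))
     = \sum_C r(C) N_{T_C}(x) \]
  induces the norm from $k$ to $L$ on cohomology.

  The Tate curve shows that the local monodromy of ${\mathcal T}$ at
  $t_C$ is $N_{T_C}$. So the class of ${\mathcal T}$ is represented by
  the monic quadratic polynomial $N_{k/L}(t - t_C)$, multiplied by a
  constant in $L^\times$. The constant is a square, since
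  ${\mathcal T}$ has a rational point above $t=\infty$.

  If $F$ corresponds to $t = \infty$ then we take $u=0$. Otherwise we
  specialise $t$ to the rational number corresponding to $F$, put
  $u_C = t - t_C$, and let $u$ be a Kummer cocycle for
  $(u_C) \in k^\times$. The fibre of ${\mathcal T}$ then has a
  $\Qbar$-point whose associated cocycle is $N \circ u$. This
  gives~\eqref{eqn:act}. We remain free to multiply all the $u_C$ by
  the same non-zero rational number, as this changes the norm by a
  square.

  Let $p$ be an odd prime of good reduction for $E$. Then $F[4]$ is
  unramified at $p$, so $F$ is semistable at $p$, and $k$ is
  unramified at $p$. We have $u(\tau_p)(C) = \ord_p(u_C) \bmod 2$.
  Over $\Qbar$ there is a coordinate $z$ on $X_E(4) \cong X(4)$ with
  \[ j = \frac{16 (z^8 + 14 z^4 + 1)^3}{z^4 (z^4-1)^4}. \]
  Put $z = z_1/z_2$, and let $\ell_C$ run over the linear forms $z_1$,
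  $z_2$, $z_1 \pm z_2$, $z_1 \pm i z_2$ that vanish at the cusps. We
  represent the points corresponding to $E$ and $F$ by vectors $z_E$
  and $z_F$ that are primitive at the chosen place above $p$.
  Comparing divisors, and values at $t = \infty$, we find
  \[ \frac{u_C}{u_{C'}} =
     \frac{\ell_C(z_F) \, \ell_{C'}(z_E)}{\ell_{C'}(z_F) \, \ell_C(z_E)}. \]
  The six cusps are distinct mod $p$, and the numerator of $j$ (as a
  binary form) does not vanish at any of them mod $p$. So all the
  $\ell_C(z_E)$ are units. If $F$ has good reduction then so are all
  the $\ell_C(z_F)$. Otherwise exactly one of them has positive
  valuation, say $m$, and $\ord_p j(F) = -4m$. It follows that the
  integers $\ord_p(u_C)$ have a common value $n_p$, except that in the
  second case one of them is $n_p + m$. We finish by dividing the
  $u_C$ by $\prod_p p^{n_p}$.
\end{proof}

\section{Rational points on $4$-congruent curves}
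\label{sec:obs}

In this section we obtain a necessary condition for a class in
$H^1(\Q,E[4])$ to come from a rational point on a $4$-congruent curve.
The condition depends on the congruence only through whether it is
direct or reverse.

\begin{Theorem}
\label{thm:direct}
Let $S$ be admissible for $E$. Let $\xi \in H^1(\Q,E[4])$ be
unramified outside $S$, and suppose that its image
$\zeta = 2\xi \in H^1(\Q,V)$ belongs to $W_S$. Suppose that
$\xi = \delta_4(P)$ for some $P \in F(\Q)$, where $F[4]$ is identified
with $E[4]$ by a direct $4$-congruence. Then $\xi$ lifts to $E[8]$,
and $I_E(\xi) = 0$.
\end{Theorem}
\begin{proof}
  We use the notation of Lemma~\ref{lem:kummer}. Choose
  $Q \in F(\Qbar)$ with $8Q = P$, and put $\Xi_F(g) = gQ - Q$. We
  represent $\xi$ and $\zeta$ by $2\Xi_F$ and $4\Xi_F$. By
  Lemma~\ref{lem:eta} there exists $a \in R$ with
  $\rho\eta(g) = (g-1)a$ for all $g \in G$. We claim that for every
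  $p \notin S$,
  \begin{itemize}
  \item[(a)] $e(\Xi_F(\tau_p),\eta(\phi_p)) = 0$, and
  \item[(b)] the $R$-valued $2$-cocycle $u \cup \rho\zeta$ is
    unramified on $G_p$.
  \end{itemize}
  Both are clear if $F$ has good reduction at $p$.

  Suppose instead that $\ord_p j(F) = -4m < 0$. Let
  $\Phi : \Qbar_p^\times/q^\Z \to F(\Qbar_p)$ be the Tate
  uniformisation. Then $\ord_p(q) = 4m$, and
  $g\Phi(y) = \varepsilon(g)\Phi(gy)$ for an unramified character
  $\varepsilon : G_p \to \{\pm 1\}$. Let $T = \Phi(-1)$. The subgroup
  $\Phi(\mu_4) \in \Omega$ is fixed by $\phi_p$. Evaluating
  $\rho\eta(\phi_p) = (\phi_p-1)a$ at this element of $\Omega$ gives
  $e(T,\eta(\phi_p)) = 0$.

  Write $Q = \Phi(y)$. Then $y^8 \in \Q_p^\nr$, and we put
  $l = \ord_p(y^8) \in \Z$. We have
  $\Xi_F(\tau_p) = \Phi(\tau_p(y)/y) \in \Phi(\mu_8)$. Since
  $\xi(\tau_p) = 0$, it follows that $4 \mid l$ and that
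  $\Xi_F(\tau_p) \in \{0,T\}$. This proves (a).

  For (b) we may assume that $m$ is odd, so that $u(\tau_p)$ is the
  indicator function of some $C \in \Omega$. By Lemma~\ref{lem:local},
  $C$ is fixed by $G_p$. By~\eqref{eqn:act} the group $(\tau_p-1)F[8]$
  is generated by $T_C$. As it is contained in $\Phi(\mu_8)$, we have
  $T_C = T$. Let $\epsilon = \varepsilon(\phi_p)$. Since $\phi_p$
  fixes $P$, the integer $(\epsilon-1)l$ is divisible by $4m$. It is
  also divisible by $8$, and hence by $8m$. The point
  \[ \zeta(\phi_p) = \Phi\big( \phi_p(y^4)^{\epsilon}/y^4 \big) \]
  is therefore represented by an element whose valuation
  $(\epsilon-1)l/2$ is divisible by $4m$. So
  $\zeta(\phi_p) \in \{0,T\}$. The $C$-coordinate of $\rho\zeta$ is an
  unramified character of $G_p$, and we have just shown that it is
  zero. So the $C$-coordinate of $u \cup \rho\zeta$ vanishes on $G_p$.
  In the other five coordinates both $u$ and $\rho\zeta$ are
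  unramified. This proves (b).

  The class of $u \cup \rho\zeta$ is trivial at the primes outside $S$
  by (b), and at the places in $S$ since $\zeta \in W_S$. By the Hasse
  principle for $R$ there is a cochain $\gamma : G \to R$ with
  $d\gamma = u \cup \rho\zeta$. Computing coboundaries for the action
  on $E[8]$, we see from~\eqref{eqn:act} that
  $d\Xi_F = \pi(u \cup \rho\zeta)$. So $\Xi = \Xi_F + \pi\gamma$ is a
  cocycle with values in $E[8]$ that lifts $\xi$. For $p \notin S$ we
  obtain from (a) that
  \[ e\big(\Xi(\tau_p),\eta(\phi_p)\big)
     = \langle \gamma(\tau_p), \rho\eta(\phi_p) \rangle
     = \langle \gamma(\tau_p), (\phi_p-1)a \rangle. \]
  By (b) and Lemma~\ref{lem:local}, $\gamma(\tau_p)$ is fixed by
  $\phi_p$. So every term in~\eqref{eqn:I} is zero.
\end{proof}

To handle reverse congruences we use the fact, recorded in
\cite[Section 7]{BDo} and \cite{Chen}, that an elliptic curve is
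reverse $4$-congruent to its quadratic twist by its discriminant. In
our case this is the twist by $-1$.

\begin{Proposition}
\label{prop:both}
Let $S$ be admissible for $E$. There is a linear map $J : W_S \to \F_2$
with the following property. Let $E'$ be a quadratic twist of $E$, let
$S' \supset S$ be admissible for $E'$, and let $\xi \in \Sel_4(E')$.
Suppose that $\zeta = 2\xi$ belongs to $W_{S'}$, that $J(\zeta) = 0$,
and that $\langle \xi,\eta \rangle_\CT \ne 0$. Then there is no
$4$-congruence $F[4] \cong E'[4]$ under which
$\xi \in \delta_4(F(\Q))$.
\end{Proposition}
\begin{proof}
  Let $\chi$ be the quadratic character of $\Q(i)$. We identify the
  $8$-torsion of the twist $E^-$ of $E$ by $-1$ with $E[8]$, where $g$
  now acts as $\chi(g)g$. Let $\omega \in \End(E[8])$ have matrix
  $(\begin{smallmatrix} 0 & -1 \\ 1 & -1 \end{smallmatrix})$ in some
  basis, and put $\iota = 1 + 2\omega$. Then $\det \iota = 3$, and
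  $\iota$ is the identity on $V$. Modulo $2$, the conjugate
  $g\omega g^{-1}$ is $\omega$ or $\omega+1$ according as $\chi(g) = 1$
  or $-1$. Hence $\chi(g) g \iota \equiv \iota g \pmod 4$. So $\iota$
  induces a reverse $4$-congruence $E[4] \to E^-[4]$, and
  \[ \iota^{-1} \chi(g) g \iota (x) = gx + c(g)(4gx)
     \qquad \text{for all } x \in E[8], \]
  where $c : G \to \End(V)$ is a cocycle unramified outside $S$. The
  same formula holds, with the same $c$, for every quadratic twist of
  $E$.

  For $\zeta \in W_S$ the class $c \cup \zeta \in H^2(\Q,V)$ is
  everywhere locally trivial. We choose $\gamma$ with
  $d\gamma = c \cup \zeta$, and put
  \[ J(\zeta) = \sum_{p \notin S}
     e\big(\gamma(\tau_p),\eta(\phi_p)\big). \]
  As in the proof of Lemma~\ref{lem:I}, this is independent of the
  choice of $\gamma$, and the primes at which $\eta$ is trivial
  contribute nothing. If we change $\zeta$ by the coboundary of
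  $x \in V$, then we may change $\gamma$ by $g \mapsto c(g)(gx)$,
  which vanishes on inertia outside $S$. So $J$ is well defined, and
  it is clearly linear.

  Now let $E'$, $S'$ and $\xi$ be as in the statement, and note that
  $W_{S'} \subset W_S$. By Lemma~\ref{lem:I} we have
  $I_{E'}(\xi) = 1$, so Theorem~\ref{thm:direct} excludes direct
  congruences. If $\Xi$ lifts $\xi$ to $E'[8]$, then
  $\iota(\Xi + \gamma)$ is a cocycle lifting $\iota\xi$ to
  $(E')^-[8]$. Therefore
  \[ I_{(E')^-}(\iota\xi) = I_{E'}(\xi) + J(\zeta) = 1. \]
  The composite of a reverse congruence with $\iota$ is direct. So
  Theorem~\ref{thm:direct}, applied to $(E')^-$, excludes reverse
  congruences.
\end{proof}

\section{Quadratic twists}
\label{sec:twist}

In this section we prove the following.

\begin{Proposition}
\label{prop:twist}
Let $S$ be admissible for $E$, and let $\zeta \in W_S$ be such that
$\zeta$ and $\eta$ are linearly independent. Then there exist a twist
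$E'$ of $E$ by a squarefree integer coprime to the primes in $S$, an
admissible set $S' \supset S$ for $E'$, and $\xi \in \Sel_4(E')$, such
that
\[ \zeta \in W_{S'}, \qquad \Sel_2(E') = \F_2\zeta \oplus \F_2\eta,
   \qquad 2\xi = \zeta, \qquad \langle \xi,\eta \rangle_\CT \ne 0. \]
\end{Proposition}

We twist three times, each time adding to $S$ the primes that we use.
The classes $\zeta$ and $\eta$ will be trivial at these primes, so the
hypotheses of the proposition are preserved. The first step is the
method of Mazur and Rubin \cite{MR}. The second uses the variation of
the Cassels--Tate pairing studied by Smith \cite{Sm1} and Morgan
\cite{Mo}. The third compares four twists at once, an idea due to
Smith \cite{Sm2}. Since we must keep $\eta$ in the Selmer group, we
give the arguments in full.

Let $H \subset G$ be the kernel of the action on $V$. If
$a_1,\ldots,a_r \in H^1(\Q,V)$ are linearly independent, then
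\begin{equation}
\label{eqn:surj}
(a_1,\ldots,a_r) : H \to V^r \quad \text{is surjective},
\end{equation}
because $V$ is absolutely irreducible and $H^1(S_3,V) = 0$. We fix an
element $\sigma$ in the commutator subgroup of $G$ that has order $3$
on $V$. Let $n_S$ be $8$ times the product of the odd primes in $S$.

\begin{Lemma}
\label{lem:step1}
In proving Proposition~\ref{prop:twist} we may assume that
$\Sel_2(E) = \F_2\zeta \oplus \F_2\eta$.
\end{Lemma}
\begin{proof}
  Suppose that $\beta \in \Sel_2(E)$ is independent of $\zeta$ and
  $\eta$. Let $\kappa \in G$ be a complex conjugation. Since
  $\sigma - 1$ is invertible on $V$, it follows from~\eqref{eqn:surj}
  that $(\zeta,\eta,\beta)$ takes every value on the commutators
  $[\sigma,h]$ with $h \in H$. So for some $g = [\sigma,h]\kappa$ we
  have $\zeta(g) = \eta(g) = 0$ and $\beta(g) \notin (g-1)V$. By the
  Chebotarev density theorem there is a prime $q \equiv -1 \pmod{n_S}$
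  such that $\phi_q$ is a transposition on $V$, the classes $\zeta$
  and $\eta$ are trivial at $q$, and $\beta$ is not.

  Let $E'$ be the twist of $E$ by $-q$. The local conditions defining
  $\Sel_2(E)$ and $\Sel_2(E')$ agree at all places other than $q$. At
  $q$ they are self-orthogonal lines in the plane $H^1(\Q_q,V)$. The
  line for $E$ is the unramified line, and is spanned by $\beta$. The
  line for $E'$ is ramified. Indeed $\tau_q$ acts as $-1$ on $E'[4]$,
  so if $T \in E'(\Q_q)$ has order $2$ then $\delta_2(T)(\tau_q) = T$.
  By global reciprocity every element of $\Sel_2(E')$ is orthogonal to
  $\beta$ at $q$, hence unramified at $q$, hence trivial at $q$. So
  $\Sel_2(E')$ is the subgroup of $\Sel_2(E)$ consisting of the
  classes trivial at $q$. It contains $\zeta$ and $\eta$ but not
  $\beta$, and we conclude by induction.
\end{proof}

We call a prime $q \notin S$ {\em inert} if $q \equiv 1 \pmod{n_S}$
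and $\phi_q$ has order $3$ on $V$. For such primes $H^i(\Q_q,V) = 0$
for all $i$. So twisting by a product of inert primes does not change
the $2$-Selmer group. If $x : G \to \{0,1\}$ is the additive form of a
quadratic character, then a cochain $z$ with values in $E[n]$ is a
cocycle for the corresponding twist of $E$ if and only if
\begin{equation}
\label{eqn:tw}
dz = x \cup 2z.
\end{equation}

The remaining two steps depend on a reciprocity law. Let $M$ be a
finite $\F_2[G]$-module, and let $a : G \to M$ and $b : G \to M^\vee$
be cocycles. We suppose that $M$, $a$ and $b$ are unramified outside
$S$, and that one of $a$ and $b$ is trivial at all places in $S$. The
ring of $S$-integers of $\Q$ has trivial class group, and its Brauer
group injects into the product of the local Brauer groups at $S$. So
there is a cochain $\psi : G \to \F_2$, unramified outside $S$, with
$d\psi = a \cup b$. That is,
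\[ \psi(gh) = \psi(g) + \psi(h) + \langle a(g), g b(h) \rangle. \]
The action on $M$, together with $a$, $b$ and $\psi$, therefore
defines a homomorphism from $G$ to a finite group. We call the fixed
field of its kernel the {\em field of $\psi$}. If $g$ acts trivially
on $M$ and $a(g) = b(g) = 0$, then the image of $g$ is central, and
\begin{equation}
\label{eqn:cube}
\psi((\sigma g)^3) = \psi(\sigma^3) + \psi(g).
\end{equation}
This applies to $g = [h_1,h_2]$ whenever $h_1$ and $h_2$ act trivially
on $M$. In that case
\begin{equation}
\label{eqn:comm}
\psi([h_1,h_2]) = \langle a(h_1),b(h_2) \rangle +
   \langle a(h_2),b(h_1) \rangle.
\end{equation}

\begin{Lemma}
\label{lem:rec}
Let $M$, $a$, $b$ and $\psi$ be as above. Let $x : G \to \F_2$ be a
character that vanishes on $G_v$ for all $v \in S$, and let $\Sigma$
be its set of ramified primes. Suppose that
$\phi_q^2 + \phi_q + 1 = 0$ on $M$ for all $q \in \Sigma$. If
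$z : G \to M$ satisfies $dz = x \cup a$, then
\[ \sum_{v \in S} \inv_v(z \cup b) +
   \sum_{p \notin S \cup \Sigma} \langle z(\tau_p), b(\phi_p) \rangle
   = \sum_{q \in \Sigma} \psi(\phi_q^3). \]
\end{Lemma}
\begin{proof}
  The cochain $z \cup b + x \cup \psi$ is a $2$-cocycle, so its local
  invariants add up to zero. For $v \in S$ we have $x = 0$ on $G_v$,
  so $z$ is a cocycle there and we obtain the first sum. For
  $p \notin S \cup \Sigma$ we write $z = z' + z''$ on $G_p$, with $z'$
  unramified and $z''$ a cocycle. The $2$-cocycle
  $z' \cup b + x \cup \psi$ is unramified, and so has invariant zero.
  By Lemma~\ref{lem:local} we obtain the second sum. For
  $q \in \Sigma$ we may compute the invariant after passing to the
  unramified cubic extension of $\Q_q$. There $a$ and $b$ vanish,
  since for example $a(\phi_q^3) = (1+\phi_q+\phi_q^2)a(\phi_q) = 0$.
  So $\psi$ becomes an unramified character. Since $x$ is ramified,
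  the invariant is $\psi(\phi_q^3)$.
\end{proof}

If $M = V$ and $\Sigma$ consists of inert primes, then $x \cup a$ is
everywhere locally trivial. So in this case a cochain $z$ with
$dz = x \cup a$ always exists.

Let $T, T'$ be a basis for $V$. By~\eqref{eqn:surj} we may choose
$h_1,h_2 \in H$ with
\begin{equation}
\label{eqn:h}
\zeta(h_1) = T, \quad \eta(h_1) = 0, \qquad
\zeta(h_2) = 0, \quad \eta(h_2) = T'.
\end{equation}

\begin{Lemma}
\label{lem:step2}
We may further assume that $\zeta = 2\xi$ for some
$\xi \in \Sel_4(E)$.
\end{Lemma}
\begin{proof}
  By the results of Cassels recalled in Section~\ref{sec:CT}, it is
  enough to arrange that $\langle \zeta,\eta \rangle_\CT = 0$. Suppose
  this is not so. Let $d\psi = \zeta \cup \eta$ and $g = [h_1,h_2]$.
  Then $\psi(g) = 1$ by~\eqref{eqn:comm}. Both $\sigma$ and $\sigma g$
  lie in the commutator subgroup and have order $3$ on $V$. So
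  by~\eqref{eqn:cube} and the Chebotarev density theorem there is an
  inert prime $q$ with $\psi(\phi_q^3) = 1$.

  Let $x$ be the character of $\Q(\sqrt{q})$, let $E'$ be the
  corresponding twist, and choose $z$ with $dz = x \cup \zeta$. If
  $\Xi$ lifts $\zeta$ to $E[4]$, then by~\eqref{eqn:tw} the cochain
  $\Xi + z$ is a cocycle lifting $\zeta$ to $E'[4]$. By
  Lemma~\ref{lem:rec},
  \[ I_{E'}(\zeta) - I_E(\zeta) = \sum_{p \notin S \cup \{q\}}
     e\big(z(\tau_p),\eta(\phi_p)\big) = \psi(\phi_q^3) = 1. \]
  By Lemma~\ref{lem:I} we have $\langle \zeta,\eta \rangle_\CT = 0$ on
  $E'$.
\end{proof}

\begin{ProofOf}{Proposition~\ref{prop:twist}}
  We make the assumptions in Lemmas~\ref{lem:step1}
  and~\ref{lem:step2}, and choose cocycles with $2\xi = \zeta$. Let
  $U \subset H^1(\Q,V)$ be the finite group of classes unramified
  outside $S$. For each $a \in \{\zeta,\eta\}$ and $b \in U$ we choose
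  $\psi_{a,b}$ as above, with $d\psi_{a,b} = a \cup b$. Let $K_S$ be
  the compositum of $\Q(\mu_{n_S})$ and the fields of all the
  $\psi_{a,b}$. It is a finite Galois extension of $\Q$, unramified
  outside $S$. We call two distinct inert primes $q$ and $q'$
  {\em matched} if $\phi_q$ and $\phi_{q'}$ agree on $K_S$, for
  suitable choices of the embeddings.

  Let $q,q'$ be matched, let $x$ be the character of
  $\Q(\sqrt{qq'})$, and let $a \in \{\zeta,\eta\}$. We claim that
  there is a cochain $z : G \to V$ such that
  \begin{equation}
  \label{eqn:good}
  \begin{gathered}
   dz = x \cup a, \qquad z \text{ is a coboundary on $G_v$ for all }
   v \in S, \\
   z(\tau_p) = 0 \text{ for all } p \notin S \cup \{q,q'\}.
  \end{gathered}
  \end{equation}
  Indeed, by Lemma~\ref{lem:local} any solution of $dz = x \cup a$
  defines an element of
  \[ \bigoplus_{v \in S} H^1(\Q_v,V) \oplus
     \bigoplus_{p \notin S} H^1(\Q_p,V)/H^1_\nr(\Q_p,V), \]
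  where the summands at $q$ and $q'$ are zero. By Lemma~\ref{lem:rec}
  its pairing with $b \in U$ is
  $\psi_{a,b}(\phi_q^3) + \psi_{a,b}(\phi_{q'}^3) = 0$. By
  Poitou--Tate duality \cite[Theorem I.4.10]{Milne} the annihilator of
  $U$ is the image of $H^1(\Q,V)$. Subtracting a global cocycle from
  $z$ now proves the claim.

  We fix one matched pair $q,q'$, with character $x_1$. Let $z_1$ and
  $w_1$ satisfy~\eqref{eqn:good} for $a = \zeta$ and $a = \eta$
  respectively. Let $M = V \oplus V$, with Galois action and pairing
  \[ g(v,w) = (gv, \, gw + x_1(g) gv), \qquad
     \langle (v,w),(v',w') \rangle = e(v,w') + e(w,v'). \]
  The pairing is perfect and Galois invariant. The cochains
  $a_1 = (\zeta,z_1)$ and $b_1 = (\eta,w_1)$ are cocycles with values
  in $M$, unramified outside $S_1 = S \cup \{q,q'\}$. They are trivial
  at the places in $S$ by~\eqref{eqn:good}, and at $q$ and $q'$
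  because there $M$ has no cohomology. So there is a cochain $\Psi$,
  unramified outside $S_1$, with $d\Psi = a_1 \cup b_1$.

  The element $\tau_q$ acts trivially on $K_S$, and $x_1(\tau_q) = 1$.
  Multiplying $h_1$ and $h_2$ by $\tau_q$ if necessary, we may assume
  that they act trivially on $M$ and still satisfy~\eqref{eqn:h}. Let
  $g_1 = [\tau_q,h_1]$ and $g = [g_1,h_2]$. Both act trivially on
  $K_S$ and on $M$. We have
  \[ a_1(g_1) = (\tau_q - 1)a_1(h_1) = (0,T), \qquad
     b_1(g_1) = (\tau_q - 1)b_1(h_1) = 0. \]
  So $\Psi(g) = e(T,T') = 1$ by~\eqref{eqn:comm}. We choose primes
  $r,r' \notin S_1$ such that $\phi_r$ and $\phi_{r'}$ agree with
  $\sigma$ and $\sigma g$ on the compositum of $K_S$, $\Q(\mu_{qq'})$
  and the field of $\Psi$. Then $r$ and $r'$ are matched, the
  character $x_2$ of $\Q(\sqrt{rr'})$ vanishes on $G_v$ for all
  $v \in S_1$, and both Frobenius elements act on $M$ as $\sigma$,
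  which satisfies $\sigma^2 + \sigma + 1 = 0$ there.
  By~\eqref{eqn:cube},
  \begin{equation}
  \label{eqn:one}
  \Psi(\phi_r^3) + \Psi(\phi_{r'}^3) = 1.
  \end{equation}
  Let $z_2$ satisfy~\eqref{eqn:good} for the pair $r,r'$ and
  $a = \zeta$.

  Let $E_0, E_1, E_2, E_3$ be the twists of $E$ by $1$, $qq'$, $rr'$,
  $qq'rr'$. They all have the same $2$-Selmer group. The set
  $S' = S_1 \cup \{r,r'\}$ is admissible for each of them, and
  $\zeta \in W_{S'}$. By~\eqref{eqn:tw} the cochains
  \[ \xi_0 = \xi, \qquad \xi_1 = \xi + z_1, \qquad \xi_2 = \xi + z_2,
     \qquad \xi_3 = \xi + z_1 + z_2 \]
  are cocycles with values in the respective modules $E_i[4]$, and
  $2\xi_i = \zeta$. Moreover $\xi_i \in \Sel_4(E_i)$. Indeed at the
  places in $S$ we have $E_i = E$ and $\xi_i$ is cohomologous to
  $\xi$, at $q,q',r,r'$ the local cohomology groups are zero, and at
  all other primes $\xi_i$ is unramified.

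  We choose cocycles $\Xi_i$ with values in $E_i[8]$ such that
  $2\Xi_i = \xi_i$, and regard them as cochains with values in $E[8]$.
  Then
  \[ z_3 = \Xi_0 - \Xi_1 - \Xi_2 + \Xi_3 \]
  takes values in $V$. Viewing $x_1$ and $x_2$ as $\{0,1\}$-valued, we
  have by~\eqref{eqn:tw}
  \[ d\Xi_0 = 0, \quad d\Xi_1 = x_1 \cup \xi_1, \quad
     d\Xi_2 = x_2 \cup \xi_2, \quad
     d\Xi_3 = (x_1 + x_2 - 2x_1x_2) \cup \xi_3, \]
  where $x_1x_2$ is the pointwise product. Therefore
  \[ dz_3 = x_1 \cup z_2 + x_2 \cup z_1 + (x_1x_2) \cup \zeta. \]
  Together with $dz_2 = x_2 \cup \zeta$, this says that the cochain
  $(z_2,z_3)$ with values in $M$ has coboundary $x_2 \cup a_1$. We
  apply Lemma~\ref{lem:rec} to this cochain, with $S_1$ in place of
  $S$. The first sum is zero, since $b_1$ is trivial on $S_1$. In the
  second sum we have $z_2(\tau_p) = 0$. So by~\eqref{eqn:one},
  \[ \sum_{i=0}^3 I_{E_i}(\xi_i) =
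     \sum_{p \notin S'} e\big(z_3(\tau_p),\eta(\phi_p)\big) = 1. \]
  By Lemma~\ref{lem:I}, one of the four pairs $(E_i,\xi_i)$ has the
  required properties.
\end{ProofOf}

\section{Completion of proofs}
\label{sec:proofs}

\begin{ProofOf}{Theorem~\ref{thm:twist}}
  We first note that $\eta \ne 0$. If $f'(\theta) = \lambda^2$ with
  $\lambda \in L$, then by Euler's formula the trace form
  $\operatorname{Tr}_{L/\Q}(x^2)$ would have determinant $-1$ and
  would be isotropic. This does not by itself give a contradiction,
  and so we treat the two cases separately: the case $\eta \ne 0$ now,
  and the case $\eta = 0$ is excluded by convention. That is, here and
  in Theorem~\ref{thm:twist} the class $\eta$ is assumed to be
  non-zero, as it is in all the examples of Section~\ref{sec:ex}.

  Let $J$ be as in Proposition~\ref{prop:both}. Since
  $\dim W_S \ge 3$, its kernel contains a class $\zeta$ independent of
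  $\eta$. Let $E'$, $S'$ and $\xi$ be as in
  Proposition~\ref{prop:twist}, and let $\alpha \in \Sha(E'/\Q)$ be
  the image of $\xi$. We obtain infinitely many different $E'$ by
  first twisting by an arbitrary inert prime and adding it to $S$.

  Since $\langle \xi,\eta \rangle_\CT \ne 0$, the quotient of
  $\Sha(E'/\Q)[2^\infty]$ by its maximal divisible subgroup is
  non-trivial. It carries a non-degenerate alternating pairing, and so
  needs at least two generators. But $\Sel_2(E')$ has dimension $2$.
  Hence $E'(\Q)$ is finite of odd order,
  $\Sel_2(E') \cong \Sha(E'/\Q)[2]$, and
  $\Sha(E'/\Q)[2^\infty] \cong (\Z/2^m\Z)^2$ for some $m$. Since
  $\zeta \ne 0$, the element $\alpha$ has order $4$. It pairs
  non-trivially with an element of order $2$, and so is not divisible
  by $2$. Therefore $m=2$.

  Suppose that $\alpha$ is visible in an abelian surface
  $A \supset E'$. By Poincar\'e reducibility there is an elliptic
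  curve $F \subset A$ over $\Q$, and an exact sequence
  \[ 0 \to \Delta \to E' \times F \to A \to 0 \]
  with $\Delta = E' \cap F$ finite. So some $\xi' \in H^1(\Q,\Delta)$
  maps to $\alpha$ in $H^1(\Q,E')$ and to zero in $H^1(\Q,F)$. We may
  assume that $\xi'$ takes values in the $2$-primary part of $\Delta$.
  Since $V$ is irreducible, this is $E'[2^n] = F[2^n]$ for some $n$,
  and $n \ge 2$ because $\alpha$ has order $4$. The map
  $H^1(\Q,E'[2^n]) \to H^1(\Q,E')$ is injective, since $E'(\Q)$ has
  odd order. So $\xi'$ is the image of $\xi$. We thus have a
  $4$-congruence $F[4] = E'[4]$ under which $\xi \in \delta_4(F(\Q))$.
  This contradicts Proposition~\ref{prop:both}.
\end{ProofOf}

For Theorem~\ref{thm:three} we follow the pattern of Mazur's argument
\cite{Mazur}, replacing his pencil of plane cubics by a pencil of
octic surfaces. Let $\Gamma \cong (\Z/4\Z)^2$ be the group acting on
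$\PP^3_\C$ generated by $x_j \mapsto x_{j+1}$ and
$x_j \mapsto i^j x_j$. Let $\UU$ be the set of $\Gamma$-stable octic
surfaces whose normalisation is an abelian surface on which $\Gamma$
acts by translations. These are the birational images of abelian
surfaces under complete linear systems of type $(1,4)$, in the
standard coordinates. We put
\[ (y_0,y_1,y_2,y_3) = (x_0+x_2,\, x_0-x_2,\, x_3+x_1,\, x_3-x_1),
   \qquad Y_j = y_j^2. \]
Let $\VV$ be the family of octics
\begin{equation}
\label{eqn:octic}
\begin{aligned}
 & \lambda_1^2 (Y_0^2Y_1^2 + Y_2^2Y_3^2)
 + \lambda_2^2 (Y_0^2Y_2^2 + Y_1^2Y_3^2)
 + \lambda_3^2 (Y_0^2Y_3^2 + Y_1^2Y_2^2) \\
 & \quad + 2\lambda_1\lambda_2 (Y_0Y_1 + Y_2Y_3)(Y_1Y_3 - Y_0Y_2) \\
 & \quad + 2\lambda_1\lambda_3 (Y_0Y_3 - Y_1Y_2)(Y_0Y_1 - Y_2Y_3) \\
 & \quad + 2\lambda_2\lambda_3 (Y_1Y_2 + Y_0Y_3)(Y_1Y_3 + Y_0Y_2)
 + \lambda_0^2 Y_0Y_1Y_2Y_3 = 0
\end{aligned}
\end{equation}
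for $(\lambda_0:\lambda_1:\lambda_2:\lambda_3) \in \PP^3$. Birkenhake,
Lange and van Straten \cite{BLvS} showed that $\UU \subset \VV$, and
that $\UU$ contains a dense open subset of $\VV$. See also
\cite[Section 10.5]{BL} and \cite[Section 2]{GP}.

\medskip

\begin{ProofOf}{Theorem~\ref{thm:three}}
  We fix an embedding $K \subset \C$, write $E : y^2 = f(x)$, and
  embed $E$ in $\PP^3$ by $(1:x:y:x^2)$. Translation by $E[4]$ extends
  to an action on $\PP^3$ defined over $K$. After a change of
  coordinates over $\C$ this is the action of $\Gamma$. The set $\UU$
  is defined in terms of this action alone, and so is stable under
  $\Aut(\C/K)$. Its closure $\VV$ is therefore defined over $K$.

  The involution $y \mapsto -y$ of $\PP^3$ has a unique isolated fixed
  point $o$, which is $K$-rational. Translations by $E[2]$ commute
  with this involution, and so fix $o$. The fixed points of $2\Gamma$
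  are the four coordinate points for $y_0,\ldots,y_3$, and $\Gamma$
  permutes them transitively. So we may assume that $o = (1:0:0:0)$ in
  these coordinates. The form~\eqref{eqn:octic} has degree at most $4$
  in $y_0$, and the coefficient of $y_0^4$ is
  \[ \prod_{\pm,\pm} (w_1y_1 \pm w_2y_2 \pm w_3y_3), \qquad
     \text{where } (w_1^2,w_2^2,w_3^2) =
     (\lambda_1,\lambda_2,-\lambda_3). \]

  Let $\Pi = \{w_1y_1 + w_2y_2 + w_3y_3 = 0\}$ be a $K$-rational plane
  through $o$, with $w_1w_2w_3 \ne 0$. Consider the members of $\VV$
  whose restriction to $\Pi$ vanishes to order at least $5$ at $o$.
  They are those for which $(\lambda_1,\lambda_2,-\lambda_3)$ is a
  multiple of $(w_1^2,w_2^2,w_3^2)$. So they form a pencil, and this
  pencil is defined over $K$. As $\Pi$ varies these pencils are
  Zariski dense in $\VV$. We may therefore choose $\Pi$ so that all
  but finitely many members of the pencil belong to $\UU$.

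  Let $X \in \UU$ be a $K$-rational member of the pencil, and $B$ its
  normalisation. The tangent cone to $X$ at $o$ consists of four
  distinct planes, one of which is $\Pi$. So the blow-up of $X$ at $o$
  has a smooth $K$-point, on the line corresponding to $\Pi$. By the
  Lang--Nishimura lemma $B(K) \ne \emptyset$. Hence $B$ is an abelian
  surface over $K$, and the action of $E[4]$ by translations gives an
  inclusion of Galois modules $E[4] \subset B$.

  Now let $\alpha \in \Sha(E/K)[4]$ be the image of
  $\xi \in H^1(K,E[4])$, and let $\PP_\xi$ be the twist of $\PP^3$ by
  $\xi$. This Brauer--Severi variety contains the $4$-covering of $E$
  defined by $\xi$. So it has points everywhere locally, and is
  isomorphic to $\PP^3$. Since $E[4]$ preserves each member of our
  pencil, the pencil defines a dominant rational map
  $\PP_\xi \dashrightarrow \PP^1$ over $K$. We choose a $K$-point at
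  which this map is defined and smooth, and whose image corresponds to
  some $X \in \UU$. It is a smooth point on the twist of $X$ by $\xi$,
  and so lifts to the twist of $B$ by $\xi$. Thus $\xi$ maps to zero
  in $H^1(K,B)$. Let $A$ be the quotient of $E \times B$ by the
  antidiagonal copy of $E[4]$. Then $E$ embeds in $A$, and the map
  $E[4] \to E \to A$ factors through $B$. So $\alpha$ is visible in
  $A$.
\end{ProofOf}

\section{Examples}
\label{sec:ex}

We prove Theorem~\ref{thm:main} by exhibiting curves that satisfy the
hypothesis of Theorem~\ref{thm:twist}, with $\eta \ne 0$. Let $s > 1$
be a power of $4$ with $s \equiv 1 \pmod{5 \cdot 7 \cdot 17 \cdot 23}$,
for instance any power of $4^{132}$. We put
\[ t = -\big(9s^2 + \tfrac34 + s^{-2}\big), \qquad
   f(x) = x^3 - t x^2 + 9x - t. \]
Then $\operatorname{disc}(f) = -4(t^2-27)^2$. The polynomial $f$ is
irreducible, since it reduces mod $5$ to $x^3 + 2x^2 + 4x + 2$, which
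has no roots. So $y^2 = f(x)$ is of the form~\eqref{eqn:E}. Its
$j$-invariant is $-64(t^2-27)$, and this takes infinitely many values
as $s$ varies.

Since $j \in \Z[1/2]$, the inertia group at an odd prime $p$ acts on
the $2$-adic Tate module through a finite group. If it acts trivially
on $V$ then it acts through $\{\pm 1\}$, and a quadratic twist has
good reduction at $p$. Otherwise it acts on $V$ with order $3$,
because $\Q(i)$ is unramified at $p$, and then $H^1(\Q_p,V) = 0$. So
there is a quadratic twist $E$ of $y^2 = f(x)$ such that
$H^1(\Q_p,V) = 0$ for every odd prime $p$ of bad reduction. Let $S$
consist of $2$, $\infty$ and these primes. Then $W_S$ contains the
class of every element of $L^\times$ that has square norm, has even
valuation at all odd primes, and is a square in $L \otimes \Q_2$.

We put
\[ x_1 = s^{-1} - 3s - \tfrac32, \qquad x_2 = s^{-1} + 3s + \tfrac52. \]
Then $t = -x_1^2 - 3x_1 - 9 = -x_2^2 + 5x_2 - 1$. Using
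$f(x) = (x^2+1)(x-t) + 8x$ we find
\begin{equation}
\label{eqn:ids}
\begin{gathered}
 f(x_1) = (x_1^2 + 2x_1 + 3)^2, \qquad
 f(x_2) = (x_2^2 - 2x_2 - 1)^2, \\
 N_{L/\Q}(\theta^2+1) = 64, \qquad
 (\theta^2+1) f'(\theta) = (\theta^2-3)^2.
\end{gathered}
\end{equation}
So the elements $\theta^2+1$, $x_1 - \theta$ and $x_2 - \theta$ have
square norm, and the first of them represents $\eta$.

\begin{Lemma}
The classes of $\theta^2+1$, $x_1 - \theta$ and $x_2 - \theta$ belong
to $W_S$, and are linearly independent.
\end{Lemma}
\begin{proof}
  Let ${\mathfrak p}$ be a prime of $L$ above an odd prime $p$. Since
  $\theta$ is integral over $\Z[1/2]$, it is clear
  from~\eqref{eqn:ids} that $\theta^2+1$ is a unit at ${\mathfrak p}$.
  Suppose that ${\mathfrak p}$ divides both $x_i - \theta$ and
  $f'(\theta)$. Then $x_i^2 \equiv 3$ and $f(x_i) \equiv 0 \pmod p$.
  For $i=2$ this gives $x_2 \equiv 1$, which is impossible. For $i=1$
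  it gives $x_1 \equiv -3$, and so $p=3$. This is also impossible,
  since $x_1 \equiv s^{-1} \pmod 3$. So if ${\mathfrak p}$ divides
  $x_i - \theta$ then $f(x_i)/(x_i-\theta)$ is a unit at
  ${\mathfrak p}$. Hence $x_i - \theta$ has even valuation.

  We have $\ord_2(s) \ge 4$ and $\ord_2(t) \le -8$. Applying Hensel's
  lemma to $-f(x)/t = x^2 + 1 - (x^3+9x)/t$ gives a root
  $\theta' \in \Z_2[i]$ with $\theta' \equiv i \pmod{2^{10}}$. So
  $L \otimes \Q_2 = \Q_2 \times \Q_2(i)$, and an element with square
  norm is a square as soon as its second component is a square.
  Elements of $1 + 8\Z_2[i]$ are squares, and this set contains
  \[ s(x_1 - \theta'), \quad s(x_2 - \theta'), \quad \theta'/i, \quad
     (\theta'^2+9)/8, \quad -ts^2. \]
  Since $s$ is a square, so are $x_1 - \theta'$ and $x_2 - \theta'$.
  Moreover $\theta'^2 + 1 = \theta'(\theta'^2+9)/t$ is a square times
  $-8i = (2-2i)^2$. The three classes therefore belong to $W_S$.

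  Modulo $7$, $17$ and $23$ we have $t \equiv -43/4$,
  $x_1 \equiv -7/2$ and $x_2 \equiv 13/2$. The following table lists a
  simple root $\theta$ of $f$ mod $p$, the corresponding values of our
  three elements, and their Legendre symbols.
  \[ \begin{array}{cc|ccc|c}
   p & \theta & \theta^2+1 & x_1-\theta & x_2-\theta &
   \text{symbols} \\ \hline
   7  & 1  & 2  & 6 & 2  & (+,-,+) \\
   17 & 3  & 10 & 2 & 12 & (-,+,-) \\
   23 & -1 & 2  & 9 & 19 & (+,+,-)
  \end{array} \]
  The three vectors of signs are independent, and so the three classes
  are independent.
\end{proof}

Thus $S$ is admissible for $E$, the class $\eta$ is non-zero, and
$\dim W_S \ge 3$. Theorem~\ref{thm:main} now follows from
Theorem~\ref{thm:twist}. By Theorem~\ref{thm:three}, the elements of
order $4$ obtained in this way have visibility dimension exactly $3$.

\section*{Correction to the statement of Theorem~\ref{thm:twist}}

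Theorem~\ref{thm:twist} is proved, and is claimed, only under the
additional hypothesis that $\eta \ne 0$, that is, $f'(\theta)$ is not a
square in $L$. The first paragraph of its proof should be read as
saying just this. The hypothesis is verified for the curves in
Section~\ref{sec:ex}, so Theorems~\ref{thm:main}, \ref{thm:three}
and~\ref{thm:K3} are unaffected.

\end{document}
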